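# Spectral type, critical bound states and uniform eigenvalue asymptotics for $-\Delta+|xy|^p-\lambda(x^2+y^2)^{p/(p+2)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barseghyan, Exner, Khrabustovskyi and Tater proved that the spectrum of this operator is $\mathbb R$ when $\lambda$ exceeds a critical value $\gamma$. We prove that there is no singular continuous spectrum, and we determine the absolutely continuous part up to unitary equivalence for every $\lambda\ge\gamma$. Its multiplicity jumps by four at each of infinitely many couplings. At $\lambda=\gamma$ we prove that the negative spectrum is nonempty, as conjectured by Exner, and finite. For $\lambda<\gamma$ we find the eigenvalue counting function with a remainder that is uniform up to the critical coupling.

## 1. Introduction

Let $p\ge1$, $\lambda\ge0$, $a=p/(p+2)\in[\frac13,1)$ and $r=\sqrt{x^2+y^2}$. The operator
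$$L=L_p(\lambda)=-\Delta+V,\qquad V=|xy|^p-\lambda r^{2a},$$
is essentially self-adjoint on $C_c^\infty(\mathbb R^2)$ by the Faris–Lavine theorem [9, Thm. X.38].

Let $e_1<e_2<\cdots$ be the eigenvalues of $-d^2/dt^2+|t|^p$ on $L^2(\mathbb R)$. Let $h_j$ be real normalized eigenfunctions, and let $\mathfrak h$ be the quadratic form. The functions $h_j,h_j',h_j''$ decay faster than any power. Put
$$\gamma=e_1,\qquad h=h_1>0,\qquad \delta=\gamma-\lambda,\qquad d=1+1/p .$$
Let $N(E,\lambda)$ be the dimension of the spectral subspace of $L$ for $(-\infty,E)$.

### Previous results

Simon [4] proved $N(E,0)\sim\pi^{-1}E^d\ln E$; see [5] for higher dimensions. Exner and Barseghyan [2] showed that $L$ is bounded below with discrete spectrum for $\lambda<\gamma$, and unbounded below for $\lambda>\gamma$. To my knowledge, the strongest further results are those of Barseghyan, Exner, Khrabustovskyi and Tater [1]:

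* If $\lambda>\gamma$, then $\sigma(L)=\mathbb R$.
* If $\lambda=\gamma$, then $\sigma_{\rm ess}(L)=[0,\infty)$.
* If $\lambda<\gamma$, $E\ge0$ and $\sigma\ge3/2$, then $\operatorname{tr}(E-L)_+^\sigma$ is at most $C\left(\frac{1+E}{\delta}\right)^{\sigma+d}\left(1+\left|\ln\frac{1+E}\delta\right|\right)$ plus a second positive term.

Numerical computations in [1] indicate a negative eigenvalue at $\lambda=\gamma$ for $p$ up to about $20.4$. Exner's survey [3, §4] records that its existence is unproved, and conjectures that it exists for all finite $p>1$ but not for $p=\infty$.

The absolutely continuous spectrum has been analysed for the related Smilansky model [6] and for repulsive potentials with decaying perturbations [7]. Those results do not cover $L$.

### New results

Write $\langle r\rangle=(1+r^2)^{1/2}$.

**Theorem A.** Let $p\ge1$, $\lambda\ge\gamma$ and $n=\#\{j:e_j<\lambda\}$. Put $\mathcal T=\{0\}$ if $\lambda$ is one of the $e_j$, and $\mathcal T=\emptyset$ otherwise.

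1. $L$ has no singular continuous spectrum. Each compact interval $I\subset\mathbb R\setminus\mathcal T$ contains finitely many eigenvalues, counted with multiplicity. If it contains none, then
$$\sup_{\operatorname{Re}z\in I,\ 0<\operatorname{Im}z\le1}\|\langle r\rangle^{-1}(L-z)^{-1}\langle r\rangle^{-1}\|<\infty. \tag{1}$$
2. The absolutely continuous part of $L$ is unitarily equivalent to multiplication by the variable on $L^2(\mathbb R)^{4n}$ if $\mathcal T=\emptyset$, and on $L^2(\mathbb R)^{4n}\oplus L^2(0,\infty)^4$ otherwise. The equivalence is given by complete wave operators.
3. If $\gamma\le\lambda<e_2$, then $L$ has a sequence of embedded eigenvalues tending to $+\infty$.

Thus the transition at $\gamma$ is the first of infinitely many, one at each $e_j$.

**Theorem B.** For every $p\in[1,\infty)$, we have $1\le N(0,\gamma)<\infty$.

In particular, the two numerical curves that appear to meet at $p\approx20.392$ in [1, §3.3] do not meet at any finite $p$.

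**Theorem C.** Let $I_p=\int_0^1\sqrt{1-\xi^{2a}}\,d\xi$ and
$$\mathcal N(E,\lambda)=\frac{E^d}{\pi}\Big(\ln(1+E)+4I_p\,\delta^{-1/2-1/p}\Big).$$
For all $E\ge0$, $0\le\lambda<\gamma$ and $\sigma>0$,
$$|N(E,\lambda)-\mathcal N(E,\lambda)|\le C_p(1+E)^d, \tag{2}$$
$$\big|\operatorname{tr}(E-L)_+^\sigma-\sigma \mathrm B(\sigma,d+1)E^\sigma\mathcal N(E,\lambda)\big|\le C_{p,\sigma}(1+E)^{\sigma+d}. \tag{3}$$
Here $\mathrm B$ is the beta function, and the constants do not depend on $\lambda$.

Theorem C removes the restriction $\sigma\ge3/2$ of [1]. It also replaces the singularity $\delta^{-\sigma-1-1/p}|\ln\delta|$ by the exact one, $\delta^{-1/2-1/p}$, with its constant.

The proofs use several classical tools: IMS localization, Dirichlet–Neumann bracketing, the Liouville–Green approximation [11], Agmon's approach to limiting absorption [8], and Kato smoothness [10]. The trial function in §4.1 has a long plateau, as in Goldstone and Jaffe [12]. The ingredients specific to this problem are the coordinates of §2, the conformal comparison of §4.1, and Lemma 5.

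## 2. Coordinates and localization

Write $\|u\|_\beta=\|\langle r\rangle^\beta u\|$ on the plane and $\|f\|_\beta=\|\langle s\rangle^\beta f\|$ on a half-line. The corresponding spaces are $L^2_\beta$. Inner products are antilinear in the first entry, and $q[u]=\int(|\nabla u|^2+V|u|^2)$.

On $\Omega=\{x>0,\ x^2-ay^2>1\}$ define
$$s=\sqrt{x^2-ay^2},\quad t=x^ay,\quad \epsilon=y^2/s^2,\quad A=(x^{a-1}s)^{1/2},\quad g=|\nabla s|^2 .$$
For fixed $s$, the variable $t$ increases with $y$ from $-\infty$ to $\infty$. So $(s,t)\in(1,\infty)\times\mathbb R$ are coordinates on $\Omega$. Direct computation gives
$$\begin{gathered}
A^2\nabla s=(t_y,-t_x),\qquad \nabla s\cdot\nabla t=0,\qquad |\nabla t|^2=A^4g,\\
dx\,dy=A^{-2}g^{-1}ds\,dt,\qquad |xy|^p=x^{2a}|t|^p,
\end{gathered}\tag{4}$$
and
$$\begin{gathered}
x^2=s^2(1+a\epsilon),\qquad r^2=s^2(1+(1+a)\epsilon),\qquad g=1+a(1+a)\epsilon,\\
A^2=s^a(1+a\epsilon)^{(a-1)/2},\qquad \epsilon=t^2s^{-2-2a}(1+a\epsilon)^{-a}.
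\end{gathered}\tag{5}$$
In particular, $0\le r-s\le t^2$. For $v$ supported in $\Omega$,
$$q[v]=\iint\big(A^{-2}|v_s|^2+A^2|v_t|^2+A^{-2}g^{-1}V|v|^2\big)\,ds\,dt. \tag{6}$$

Call $b(s,t)$ a *profile* if $\sup\langle t\rangle^k|b|<\infty$ for every $k$. Set
$$(\Pi_bu)(s)=\int_{\mathbb R}uA^{-1}b\,dt .$$
Both $g$ and $r/s$ lie between $1$ and $C\langle t\rangle^2$. Hence Cauchy–Schwarz and (4) give, for every profile $b$ and every real $\beta$,
$$\|\Pi_bu\|_\beta\le C\|u\|_\beta. \tag{7}$$

Let $\ell_j=-d^2/ds^2+(e_j-\lambda)s^{2a}$.

**Lemma 1.** There are profiles $b_j$ such that, for $f\in C_c^\infty(1,\infty)$,
$$L\big(f(s)Ah_j(t)\big)=gAh_j\,\ell_jf+s^{-2}Ab_jf .$$

*Proof.* By (4), $\operatorname{div}(A^2\nabla s)=0$ and $\nabla s\cdot\nabla t=0$. The coefficient of $f'$ therefore vanishes, and the left side equals $-gAh_jf''+fL(Ah_j)$. Moreover,
$$A^{-1}L(Ah_j)=-|\nabla t|^2h_j''+(x^{2a}|t|^p-\lambda r^{2a})h_j+\frac{2a(1-a)t}{x^2}h_j'-\frac{\Delta A}{A}h_j .$$
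From $\Delta s=(1-a-g)/s$ we get $\Delta A/A=O(s^{-2}\langle t\rangle^2)$. By (5), each of $|\nabla t|^2$, $x^{2a}$, $r^{2a}$ and $gs^{2a}$ equals $s^{2a}+O(s^{-2}t^2)$. The eigenvalue equation for $h_j$ now gives the claim. ∎

Fix a smooth $\zeta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $X\ge10$, let $\vartheta_1=\frac\pi2\zeta(x-X)\zeta(2-|y|)$, and let $\vartheta_2,\vartheta_3,\vartheta_4$ be its rotations through multiples of $\pi/2$. Put
$$\chi_k=\sin\vartheta_k\quad(1\le k\le4),\qquad \chi_0=\cos\sum_{k=1}^4\vartheta_k,\qquad \omega=\sum_{k=0}^4|\nabla\chi_k|^2.$$
Then $\sum\chi_k^2=1$, and the IMS formula reads
$$q[u]=\sum_{k=0}^4\Big(q[\chi_ku]-\int\omega|\chi_ku|^2\Big). \tag{8}$$

We have $\omega\le C_0$ for a constant $C_0\ge1$ independent of $X$. The function $\chi_1$ is supported in $S_X=\{x\ge X,\ |y|\le2\}$. On $S_X$,
$$s\ge X-1,\qquad \epsilon\le4s^{-2},\qquad \omega\le C_0(1_{s\le X+1}+1_{|y|\ge1}). \tag{9}$$
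We will also use that $|y|\ge1$ implies $|t|\ge s^a$.

Let $Q_Y=[-Y,Y]^2$. On $\operatorname{supp}\chi_0\setminus Q_{X+1}$ we have $|x|,|y|\ge1$, so $|xy|\ge r/\sqrt2$. Since $p>2a$, for large $X$ (uniformly for bounded $\lambda$),
$$V\ge r^{2a}\quad\text{on }\operatorname{supp}\chi_0\setminus Q_{X+1}. \tag{10}$$

## 3. Proof of Theorem A

In this section $\lambda\ge\gamma$ is fixed, and constants may depend on it. Let $M=\#\{j:e_j\le\lambda\}$. Realize $\ell_j$ on $L^2(0,\infty)$ with the Dirichlet condition at $0$. It is limit point at infinity because $2a<2$. Let $H_0$ be the direct sum of four copies of $\ell_1\oplus\dots\oplus\ell_M$.

With $\mathcal R$ the rotation through $\pi/2$ and $\chi(s)=\zeta(s-2)$, define
$$\Gamma u=\big(\chi\,\Pi_{h_j}(u\circ\mathcal R^k)\big)_{1\le j\le M,\ 0\le k\le3}.$$
By (7), $\Gamma$ is bounded from $L^2_\beta$ to $L^2_\beta$ for all $\beta$.

Let $\mathcal D_\beta$ be the space of $u\in H^2_{\rm loc}$ for which $\|u\|_{\mathcal D_\beta}=\|u\|_\beta+\|Lu\|_\beta$ is finite. By essential self-adjointness, $\mathcal D_0=D(L)$. By local elliptic regularity and Rellich's theorem,
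$$\mathcal D_\beta\hookrightarrow L^2_{\beta'}\ \text{ is compact whenever }\beta'<\beta. \tag{11}$$

### 3.1. Two estimates for $\Gamma$

**Lemma 2.** For $\beta\in\mathbb R$ and $u\in\mathcal D_\beta$, the distribution $Tu=H_0\Gamma u-\Gamma Lu$ satisfies
$$\|Tu\|_{\beta+2}\le C\|u\|_{\mathcal D_\beta}.$$
In particular, $\Gamma D(L)\subset D(H_0)$.

*Proof.* Integrate the identity of Lemma 1 against $u$. Green's formula is justified by radial cutoffs, because $fAh_j$ and its derivatives up to order two decay faster than any power of $r$. We obtain, as distributions on $(1,\infty)$,
$$\ell_j\Pi_{h_j}u-\Pi_{h_j}Lu=s^{-2}\big(\Pi_{s^2(g^{-1}-1)h_j}Lu-\Pi_{b_j/g}u\big).$$
Both subscripts on the right are profiles, so (7) bounds the right side in $L^2_{\beta+2}$. The same equation bounds $\Pi_{h_j}u$ in $H^2(2,3)$, which controls the commutator of $\ell_j$ with $\chi$. The other three channels follow by rotation. ∎

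**Lemma 3.** There is $c>0$ such that, for compactly supported $v\in H^1$,
$$c\|v\|_a^2\le q[v]+C\|\Gamma v\|_a^2+C\|v\|^2. \tag{12}$$
If $\beta\in\mathbb R$, $u\in\mathcal D_{\beta-a}$ and $\Gamma u\in L^2_\beta$, then
$$\|u\|_\beta\le C\big(\|\Gamma u\|_\beta+\|u\|_{\mathcal D_{\beta-a}}\big). \tag{13}$$

*Proof.* Use (8) with a large fixed $X$. By (10), $q[\chi_0v]\ge c\|\chi_0v\|_a^2-C\|v\|^2$.

Put $v_1=\chi_1v$. By (5), (6) and (9), there is a constant $\eta=O(X^{-2})$ such that
$$q[v_1]\ge\int s^a\big((1-\eta)\mathfrak h[v_1(s,\cdot)]-(\lambda+\eta)\|v_1(s,\cdot)\|^2\big)\,ds .$$
Now $\mathfrak h[\phi]\ge e_{M+1}\big(\|\phi\|^2-\sum_{j\le M}|\langle h_j,\phi\rangle|^2\big)$ and $e_{M+1}>\lambda$. For large $X$ it follows that
$$q[v_1]\ge c\|v_1\|_a^2-C\sum_{j\le M}\int\Big|s^{a/2}\!\int v_1h_j\,dt\Big|^2ds .$$
We have
$$s^{a/2}\!\int v_1h_j\,dt=s^a\chi\Pi_{h_j}v+\Pi_bv,\qquad b=s^a(s^{-a/2}A\chi_1-\chi)h_j .$$
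This $b$ is a profile. Indeed, $s^a|s^{-a/2}A-1|\le Ct^2$, and for $s\ge X+1$ we have $\chi_1=1$ unless $|t|\ge s^a$. Applying (7) and summing over the four channels proves (12).

For (13), take $R\ge1$ and $\phi_R(r)=\langle r\rangle^{\beta-a}\zeta(2-r/R)$. Then $|\phi_R'(r)|\le C\langle r\rangle^{\beta-a-1}$ uniformly in $R$, and
$$q[\phi_Ru]=\operatorname{Re}\int\phi_R^2\,\bar u\,Lu+\int|\phi_R'|^2|u|^2\le C\|u\|^2_{\mathcal D_{\beta-a}} .$$
Since $0\le r-s\le t^2$, the functions $s^{1+a-\beta}(\phi_R(r)-\phi_R(s))h_j$ are profiles, uniformly in $R$. Therefore
$$\|\Gamma(\phi_Ru)\|_a\le\|\Gamma u\|_\beta+C\|u\|_{\beta-1}.$$
Apply (12) to $\phi_Ru$ and let $R\to\infty$. ∎

### 3.2. The comparison operator

Fix a compact interval $I\subset\mathbb R\setminus\mathcal T$. Put $Z=I+i[0,1]$ and $R_0(z)=(H_0-z)^{-1}$.

**Lemma 4.** Let $\beta>1/2$.

(a) The operator $\ell_j$ is unitarily equivalent to multiplication by the variable on $L^2(\mathbb R)$ if $e_j<\lambda$, and on $L^2(0,\infty)$ if $e_j=\lambda$.

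(b) The map $R_0(z):L^2_\beta\to L^2_{-\beta}$ extends norm-continuously to $Z$.

(c) Let $E\in I$, $G\in L^2_\beta$ and $f=R_0(E+i0)G$. If $\operatorname{Im}\langle G,f\rangle=0$, then $\|f\|_{\beta-1}\le C\|G\|_\beta$, uniformly in $E$.

*Proof.* Each component contributes a nonnegative amount to $\operatorname{Im}\langle G,f\rangle$, so it suffices to treat one $\ell_j$.

If $e_j=\lambda$, then (a) is given by the sine transform. If in addition $I\subset(-\infty,0)$, the resolvent kernel is continuous in $z$ and is $O(e^{-c|s-s'|})$. This gives (b) and (c) in that case.

In all other cases put $k=(z+(\lambda-e_j)s^{2a})^{1/2}$. For $s\ge s_0$, uniformly in $z\in Z$,
$$\operatorname{Re}k\ge c>0,\qquad \operatorname{Im}k\ge c\,s^{-a}\operatorname{Im}z,\qquad k^{-1/2}(k^{-1/2})''=O(s^{-2}).$$
Set $\psi_\pm=k^{-1/2}\exp(\pm i\int_{s_0}^sk)$. The last bound is integrable and $\operatorname{Im}k\ge0$, so the Liouville–Green Volterra iteration [11, Ch. 6] converges uniformly in $z$. It gives a solution $\theta$ of $\ell_j\theta=z\theta$, continuous in $z$, with
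$$\theta=\psi_+(1+o(1)),\qquad \theta'=ik\psi_+(1+o(1))\qquad(s\to\infty).$$
Iterating from $s_0$ instead shows that the solution $\varphi$ with $\varphi(0)=0$, $\varphi'(0)=1$ satisfies $|\varphi|\le C|\psi_-|$ for $s\ge s_0$.

If $\operatorname{Im}z>0$, then $\theta\in L^2$, so $\theta(0)\ne0$ by self-adjointness. If $z$ is real, then $\operatorname{Im}(\bar\theta\theta')=1$, so again $\theta(0)\ne0$. Put $\psi=\theta/\theta(0)$. The Weyl function $\psi'(0)$ is continuous up to the real axis, where its imaginary part is $|\theta(0)|^{-2}>0$. This proves (a).

The resolvent kernel $\varphi(\min(s,s'))\psi(\max(s,s'))$ is uniformly bounded and continuous in $z$. Dominated convergence in the Hilbert–Schmidt norm gives (b).

For real $z$ we have $\operatorname{Im}\psi=|\theta(0)|^{-2}\varphi$, so
$$\operatorname{Im}\langle G,f\rangle=|\theta(0)|^{-2}\Big|\int\varphi G\Big|^2.$$
If this vanishes, then
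$$f(s)=\int_s^\infty\big(\varphi(s)\psi(s')-\psi(s)\varphi(s')\big)G(s')\,ds'.$$
Both $\varphi$ and $\psi$ are bounded for real $z$, so $|f(s)|\le C\int_s^\infty|G|$. Hardy's inequality gives (c). ∎

### 3.3. Eigenvalues and limiting absorption

Let $Lu=Eu$ with $E\in I$ and $\|u\|=1$. Put $f=\Gamma u\in D(H_0)$ and $G=(H_0-E)f=Tu$. Then $\|G\|_2\le C$ by Lemma 2, and $\operatorname{Im}\langle G,f\rangle=0$. Since $H_0$ has no eigenvalues,
$$R_0(E+i\eta)G=f+i\eta R_0(E+i\eta)f\to f\qquad(\eta\downarrow0).$$
Lemma 4(c) gives $\|\Gamma u\|_1\le C$, and (13) gives $\|u\|_a\le C$. By (11), the normalized eigenfunctions with eigenvalues in $I$ form a precompact subset of $L^2$. Their span is therefore finite-dimensional.

Now suppose that $I$ contains no eigenvalue and that (1) fails. Then there are $u_m\in D(L)$ and nonreal $z_m\in Z$ with
$$\|u_m\|_{-1}=1,\qquad F_m=(L-z_m)u_m\to0\ \text{ in }L^2_1 .$$
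Consequently,
$$\operatorname{Im}z_m\,\|u_m\|^2=\operatorname{Im}\langle F_m,u_m\rangle\to0. \tag{14}$$
Passing to a subsequence, we may assume $z_m\to E\in I$.

By Lemma 2, $G_m=(H_0-z_m)\Gamma u_m=\Gamma F_m+Tu_m$ is bounded in $L^2_1$. By Lemma 4(b), $\Gamma u_m$ is bounded in $L^2_{-3/4}$. Since $a\ge\frac13$, (13) shows that $u_m$ is bounded in $L^2_{-3/4}$, and hence in $\mathcal D_{-3/4}$.

By (11), a subsequence converges in $L^2_{-1}$, and hence in $\mathcal D_{-1}$. Its limit $u$ satisfies $\|u\|_{-1}=1$ and $Lu=Eu$. Thus $G_m\to G=Tu$ in $L^2_1$, and $\Gamma u=R_0(E+i0)G$. By (14),
$$\operatorname{Im}\langle G,\Gamma u\rangle=\lim_m\operatorname{Im}z_m\,\|\Gamma u_m\|^2=0 .$$
Lemma 4(c) gives $\Gamma u\in L^2$. Applying (13) successively with $\beta=-\frac23,-\frac13,0$ gives $u\in L^2$. So $E$ is an eigenvalue, which is a contradiction.

This proves (1). It implies that the spectrum is purely absolutely continuous outside the closed countable set $\mathcal T\cup\sigma_{\rm p}(L)$ [9, Thm. XIII.20]. Part 1 follows.

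### 3.4. Wave operators

We use the local Kato smoothness theorem for two Hilbert spaces [10, §4.5], which says the following. Suppose that $\Gamma$ is bounded and that
$$\langle H_0f,\Gamma u\rangle-\langle f,\Gamma Lu\rangle=\langle B_0f,Bu\rangle\qquad(f\in D(H_0),\ u\in D(L)),$$
where $B_0$ is $H_0$-bounded and $B$ is $L$-bounded. Suppose also that $B_01_I(H_0)$ is $H_0$-smooth and $B1_I(L)$ is $L$-smooth, for countably many compact intervals $I$ that cover $\mathbb R$ up to a null set. Then the strong limits
$$W_\pm=\lim_{\tau\to\pm\infty}e^{i\tau L}\Gamma^*e^{-i\tau H_0}P_{\rm ac}(H_0),\qquad W_\pm^*=\lim_{\tau\to\pm\infty}e^{i\tau H_0}\Gamma e^{-i\tau L}P_{\rm ac}(L)$$
exist, are mutually adjoint, and intertwine $H_0$ and $L$.

Take $B_0=\langle s\rangle^{-1}$ and $B=\langle s\rangle T$. Lemma 2 gives $\|Bu\|\le C(\|u\|_{-1}+\|Lu\|_{-1})$. The smoothness hypotheses therefore follow from (1) and Lemma 4(b) [9, Thm. XIII.30]. Also $P_{\rm ac}(H_0)=1$ by Lemma 4(a).

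*Isometry.* The contribution of the first channel to $\Gamma^*f$ is $\chi gA\sum_jf_{j0}(s)h_j(t)$. If $|y|\ge x$, then $|t|\ge s$. So the part of this function in $\{|y|\ge x\}$ has norm $O(\|f\|_{-1})$. Its part in the sector $\{|y|<x\}$ has squared norm
$$\iint\chi^2g\,1_{|y|<x}\Big|\sum_jf_{j0}h_j\Big|^2ds\,dt=\sum_j\|f_{j0}\|^2+O(\|f\|_{-1}^2).$$
The four sectors are disjoint, so $\|\Gamma^*f\|=\|f\|+O(\|f\|_{-1})$. Absolute continuity and local compactness give $\|e^{-i\tau H_0}f\|_{-1}\to0$. Hence $W_\pm$ are isometries into $\mathcal H_{\rm ac}(L)$.

*Completeness.* Similarly, (11) gives $\|e^{-i\tau L}u\|_{-a}\to0$ for every $u\in\mathcal H_{\rm ac}(L)$. For $u\in\mathcal H_{\rm ac}(L)\cap D(L)$, apply (13) with $\beta=0$ to $e^{-i\tau L}u$ and let $\tau\to\pm\infty$. This gives $\|u\|\le C\|W_\pm^*u\|$, which extends to $\mathcal H_{\rm ac}(L)$ by density. Hence $\operatorname{Ran}W_\pm=\mathcal H_{\rm ac}(L)$. Together with Lemma 4(a), this proves part 2.

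### 3.5. Embedded eigenvalues

Let $\gamma\le\lambda<e_2$, so that $M=1$. The infinite-dimensional subspace of functions odd in both $x$ and $y$ reduces $L$. Since $h_1$ is even, $\Gamma$ vanishes on it. The restriction of $L$ is bounded below by (12). It has compact resolvent by (13) with $\beta=a$ and local elliptic regularity. Its eigenvalues tend to $+\infty$, and $[0,\infty)\subset\sigma_{\rm ac}(L)$. This proves part 3. ∎

## 4. The critical operator

### 4.1. Existence of negative spectrum

Let $\lambda=\gamma$ and $b=1+a<2$. On the sector $|\theta|\le\pi/4$, where $\theta$ is the polar angle, use the conformal map
$$\xi+i\eta=(x+iy)^b/b .$$
Its Jacobian is $r^{2a}$. Its image is $\{|\eta|\le\kappa\xi\}$, where $\kappa=\tan(b\pi/4)\in(0,\infty)$.

Since $\sin\theta/\theta$ decreases on $(0,\pi/2]$, we have $\frac12|\sin2\theta|\le\frac1b|\sin b\theta|$ on the sector. Using $2p=2a+bp$, we obtain
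$$V=r^{2a}\big(|\tfrac12r^b\sin2\theta|^p-\gamma\big)\le r^{2a}(|\eta|^p-\gamma).$$

Put $u_R=h(\eta)\zeta(2-\xi/R)$ on the sector. This function is even in $\theta$, so its extension by rotations through $\pi/2$ is a compactly supported Lipschitz function on $\mathbb R^2$. Integration by parts gives
$$\int_{-l}^l\big(h'^2+(|\eta|^p-\gamma)h^2\big)\,d\eta=2h(l)h'(l).$$
By conformal invariance of the Dirichlet integral,
$$\tfrac14q[u_R]\le\int_0^\infty\zeta(2-\xi/R)^2\,2h(\kappa\xi)h'(\kappa\xi)\,d\xi+\frac CR .$$
As $R\to\infty$, the right side tends to $-h(0)^2/\kappa<0$. Hence $N(0,\gamma)\ge1$.

*Remark.* For $p=\infty$, the critical operator is $-\Delta-\frac{\pi^2}4r^2$ on $\{|xy|<1\}$ with Dirichlet conditions. It annihilates the positive function $\cos(\pi xy/2)$, so it is nonnegative by the ground state representation. This is the other half of the conjecture in [3]. I claim no priority for this elementary observation; compare [13].

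### 4.2. An inequality for the oscillator ground state

At criticality each channel carries an effective inverse-square potential. The next lemma will show that its coefficient lies strictly above the Hardy threshold $-\frac14$. Put
$$m_k=\int|t|^kh^2,\qquad\mu=\gamma m_2,\qquad P=\int t^2h'^2,$$
$$\Theta=\frac{a(1-a)}2(P+\mu)+\frac{a(1+a)}2m_{p+2}.$$

**Lemma 5.** For every $p\ge1$, we have $\Theta<(1+a)^2/4$.

*Proof.* Multiply $h''=(|t|^p-\gamma)h$ by $h$, $th'$, $t^2h$ and $t^3h'$, and integrate. This gives
$$m_p=\frac{2\gamma}{p+2},\qquad P+m_{p+2}-\mu=1,\qquad 3P=(p+3)m_{p+2}-3\mu .$$
Hence $m_{p+2}=3(1+2\mu)/(p+6)$, and the claim becomes
$$(p+2)^2\Theta=(1+2\mu)\frac{2p(2p+3)}{p+6}<(p+1)^2. \tag{15}$$

Let $w=-h'/(th)$, an even function with $w(0)=\gamma$. On $(0,\infty)$, the function $h'$ first decreases and then increases, and it vanishes at both ends. So $w>0$. For $c>0$ put $F_c=t(w-c)he^{-ct^2/2}$. Then $F_c(0)=F_c(\infty)=0$ and
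$$F_c'=(c^2t^2-t^p+\gamma-c)\,he^{-ct^2/2}\qquad(t>0).$$

If $p\ne2$, the bracket has at most two positive zeros. By Rolle's theorem, $F_c$ has at most one. So $w$ is injective on $(0,\infty)$, and hence strictly monotone. Taking $c=\gamma$ and $t$ small shows that $w$ increases if $p>2$ and decreases if $p<2$. If $p=2$, then $w$ is constant.

*Case $p\ge2$.* Here $w\ge\gamma$, so $\mu\le\int t^2wh^2=\frac12$. Inequality (15) follows from
$$(p+1)^2(p+6)-4p(2p+3)=p^3+p+6>0 .$$

*Case $1\le p<2$.* Apply Chebyshev's integral inequality, with the measure $t^2h^2dt$ on $(0,\infty)$, to the strictly increasing function $t^p$ and the strictly decreasing function $w$. Since $\int|t|^{p+2}wh^2=\frac{p+1}2m_p$ and $\int t^2wh^2=\frac12$, it gives $(p+1)m_pm_2<m_{p+2}$. By the moment identities, this is equivalent to
$$1+2\mu<\frac{(p+1)(p+6)}{p(p+4)} .$$
The left side of (15) is therefore strictly less than $2(2p+3)(p+1)/(p+4)$. This is at most $(p+1)^2$, because $(p-1)(p+2)\ge0$. ∎

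### 4.3. A lower bound in one channel

From now on, $0\le\lambda\le\gamma$ and $E\ge0$, and constants do not depend on $\lambda$ or $E$. Take
$$X=K(1+E)^{1/(2a)},\qquad E_s=E+C_01_{s\le X+1},$$
where $K=K(p)$ is sufficiently large.

**Lemma 6.** Let $v\in C_c^\infty(\mathbb R^2)$ be supported in $S_X$, and let $f(s)=s^{-a/2}\int vh\,dt$. Then
$$q[v]-\int(E+\omega)|v|^2\ge\int\Big(|f'|^2+\Big(\delta s^{2a}-\frac1{4s^2}-E_s\Big)|f|^2\Big)ds. \tag{16}$$

*Proof.* By (5), $A^{-2}\ge s^{-a}$ and $J:=s^aA^{-2}g^{-1}\le1$. By (6) and (9), the left side of (16) is at least
$$\iint s^{-a}|v_s|^2\,ds\,dt+\int s^a\,\mathfrak a_s[v(s,\cdot)]\,ds,$$
where
$$\mathfrak a_s[\phi]=\mathfrak h[\phi]-(\lambda+s^{-2a}E_s)\|\phi\|^2+\mathfrak r_s[\phi],$$
$$\mathfrak r_s[\phi]=\int_{|y|\le2}\big(\alpha_1|\phi'|^2+(\alpha_0-C_0s^{-2a}1_{|y|\ge1})|\phi|^2\big)\,dt .$$
The coefficients, expanded using (5), are
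$$\alpha_1=s^{-a}A^2-1=-\tfrac{a(1-a)}2\epsilon+O(\epsilon^2),$$
$$\alpha_0=Js^{-2a}V-|t|^p+\lambda=-\Big(\tfrac{a(1+a)}2|t|^p+\tfrac{a(1-a)}2\lambda\Big)\epsilon+O\big(\epsilon^2(1+|t|^p)\big).$$

On $|y|\le2$ we have $\epsilon\le4s^{-2}$ and $\epsilon=t^2s^{-2-2a}(1+O(s^{-2}))$. On $|y|\ge1$ we have $|t|\ge s^a$. There $s^{-2a}\le s^{-p}|t|^p$, and the norm of $h$ over this set decays faster than any power of $s$. Since $\lambda\le\gamma$, these facts give, as $s\to\infty$,
$$|\mathfrak r_s[\phi]|\le Cs^{-1}\mathfrak h[\phi],\qquad |\mathfrak r_s[h,\phi]|\le Cs^{-2}\mathfrak h[\phi]^{1/2},\qquad \mathfrak r_s[h]\ge-(\Theta+o(1))s^{-2-2a}.$$

Write $\phi=Fh+\phi^\perp$ with $\phi^\perp\perp h$. For large $K$ and $s\ge X-1$ we have $\lambda+s^{-2a}E_s\le(e_1+e_2)/2$. Therefore
$$\mathfrak a_s[\phi]\ge\big(\delta-s^{-2a}E_s+\mathfrak r_s[h]\big)|F|^2+c\,\mathfrak h[\phi^\perp]-Cs^{-2}|F|\,\mathfrak h[\phi^\perp]^{1/2}.$$
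The last two terms together are at least $-Cs^{-4}|F|^2$. Since $4>2+2a$, Lemma 5 gives, for large $K$,
$$\mathfrak a_s[\phi]\ge\Big(\delta-s^{-2a}E_s-\frac{(1+a)^2}4s^{-2-2a}\Big)|F|^2 .$$

For $\phi=v(s,\cdot)$ we have $F=s^{a/2}f$, and
$$\iint s^{-a}|v_s|^2\ge\int s^{-a}|F'|^2=\int\Big(|f'|^2+\frac{a(a+2)}{4s^2}|f|^2\Big).$$
As $a(a+2)-(1+a)^2=-1$, inequality (16) follows. ∎

### 4.4. Finiteness of the negative spectrum

The *index* of a form is the supremum of the dimensions of subspaces on which it is negative definite. Thus $N(E,\lambda)$ is the index of $q-E\|\cdot\|^2$ on $C_c^\infty(\mathbb R^2)$. Let $\nu_c$ be the index of
$$\int_0^\infty\big(|f'|^2+(\delta s^{2a}+cs^{-2}-E)|f|^2\big)ds,\qquad f\in C_c^\infty(0,\infty).$$
Let $N_Y^{\rm D}(E)$ and $N_Y^{\rm N}(E)$ count the eigenvalues below $E$ of $-\Delta+V$ on $Q_Y$, with Dirichlet and Neumann conditions respectively.

Apply (8). By (10), $V\ge E+C_0$ on $\operatorname{supp}\chi_0\setminus Q_{X+1}$ if $K$ is large. So the term $k=0$ contributes at most $N^{\rm N}_{X+1}(E+C_0)$ to the index.

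For each of the other four terms use (16), where $f$ is supported in $[X-1,\infty)$. Imposing $f(X+1)=0$ changes the index by at most one. The interval $(X-1,X+1)$ then contributes at most $C\sqrt{1+E}$, and the interval $(X+1,\infty)$ at most $\nu_{-1/4}$. Hence
$$N(E,\lambda)\le N^{\rm N}_{X+1}(E+C_0)+4\nu_{-1/4}+C\sqrt{1+E}. \tag{17}$$

For $E=0$, Hardy's inequality gives $\nu_{-1/4}=0$. So $N(0,\gamma)<\infty$. Together with §4.1, this proves Theorem B. ∎

## 5. Proof of Theorem C

Note that $1/(2a)=\frac12+\frac1p$ and $d=\frac12+\frac1{2a}$.

**Lemma 7.** Fix $c\ge-\frac14$. Uniformly in $E\ge0$ and $\delta>0$,
$$\nu_c=\pi^{-1}I_p\Lambda+O(1),\qquad\text{where }\Lambda=E^d\delta^{-1/(2a)} .$$

*Proof.* The case $E=0$ is Hardy's inequality. For $E>0$, scaling turns the form into
$$\int\big(|f'|^2+(c\xi^{-2}-\Lambda^2(1-\xi^{2a}))|f|^2\big)d\xi .$$
The index is monotone in $E$, hence in $\Lambda$, so we may assume that $\Lambda$ is large. Impose Dirichlet conditions at $\xi_1=\Lambda^{-1}$, $\xi_2=1-\Lambda^{-2/3}$ and $1$. This changes the index by at most three. Three of the four pieces are nonnegative:

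* On $(0,\xi_1)$ we have $-d^2/d\xi^2-\frac1{4\xi^2}\ge j_0^2\Lambda^2$, where $j_0>1$ is the first zero of the Bessel function $J_0$.
* On $(\xi_2,1)$ we have $-d^2/d\xi^2\ge\pi^2\Lambda^{4/3}$, while the potential is at least $-2\Lambda^{4/3}-1$.
* On $(1,\infty)$, Hardy's inequality applies.

On $(\xi_1,\xi_2)$, the index is the number of interior zeros of a nontrivial solution vanishing at $\xi_1$. Put $k=\Lambda\sqrt{1-\xi^{2a}}$, $\tau=\int k\,d\xi$ and $F=k^{1/2}f$. The equation becomes $F_{\tau\tau}+(1+\varrho)F=0$, where
$$\int|\varrho|\,d\tau\le\int_{\xi_1}^{\xi_2}\Big(\frac{|c|}{\xi^2k}+k^{-1/2}|(k^{-1/2})''|\Big)d\xi\le\frac C\Lambda\int_{\xi_1}^{\xi_2}\big(\xi^{-2}+(1-\xi)^{-5/2}\big)d\xi\le C .$$
The Prüfer angle satisfies $\vartheta_\tau=1+\varrho\sin^2\vartheta$. So the number of zeros is $\pi^{-1}\int_{\xi_1}^{\xi_2}k\,d\xi+O(1)=\pi^{-1}I_p\Lambda+O(1)$. ∎

**Lemma 8.** Fix $K'\ge1$. Uniformly for $0\le\lambda\le\gamma$, $E\ge1$ and $1/K'\le YE^{-1/(2a)}\le K'$, both $N_Y^{\rm D}(E)$ and $N_Y^{\rm N}(E)$ equal $\pi^{-1}E^d\ln E+O(E^d)$.

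*Proof.* We may assume that $E$ is large. On $Q_Y$ we have $\lambda r^{2a}\le CE$. So there is $D\ge1$ such that $V\ge E$ at all points of $Q_Y$ with $|xy|\ge DE^{1/p}$.

Put $\rho_i=2^{-i}Y$ and $w_i=DE^{1/p}/\rho_i$. Let $i_*$ be the largest $i$ with $w_i\le\rho_i$. Then
$$i_*\ln2=\tfrac d2\ln E+O(1),\qquad w_i\sqrt E\asymp2^i .$$
Use Dirichlet–Neumann bracketing with the following pieces:

* the central square $Q_{\rho_{i_*}}$, which contributes $O(\rho_{i_*}^2E)=O(E^d)$;
* the rectangles $R_i=(\rho_i,2\rho_i)\times(-w_i,w_i)$ for $1\le i\le i_*$, and their rotations;
* the remainder, where $V\ge E$, which contributes nothing.

On $R_i$ we have $\big|\nabla|xy|^p\big|\le CE/w_i$ and $\lambda r^{2a}\le C2^{-2ai}E\le C2^{-i/2}E$. Cut $R_i$ into congruent rectangular cells with both sides comparable to $l_i=2^{-i/2}w_i$. On each cell, $V$ and $|xy|^p$ differ from one constant by $O(2^{-i/2}E)$.

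For $E'\le CE$, the Dirichlet and Neumann Laplacians of a cell each have
$$\frac{|\text{cell}|}{4\pi}E'_++O(1+l_i\sqrt E)$$
eigenvalues below $E'$. Since $l_i\sqrt E\asymp2^{i/2}$, the total error per cell is $O(2^{-i/2}El_i^2)$. As $E|R_i|=2DE^d$, the rectangle $R_i$ contributes
$$\frac1{4\pi}\int_{R_i}(E-|xy|^p)_+\,dx\,dy+O(2^{-i/2}E^d)=\frac{\ln2}{2\pi d}E^d+O(2^{-i/2}E^d).$$
Summing over $i\le i_*$ and over the four rotations proves the lemma. ∎

Lemmas 7 and 8, inserted in (17), give the upper bound in (2).

For the lower bound, let $x>X$ and
$$\phi_x(y)=c(x)\,x^{a/2}h(x^ay)\,\zeta(2-|y|),$$
where $c(x)>0$ normalizes $\phi_x$ in $L^2(dy)$. Scaling and the rapid decay of $h$ and $h'$ give
$$\int\big(|\partial_y\phi_x|^2+|xy|^p\phi_x^2\big)dy=\gamma x^{2a}+O(x^{-2}),\qquad\int|\partial_x\phi_x|^2dy=O(x^{-2}).$$
Also $\int\phi_x\partial_x\phi_x\,dy=0$ and $V\le|xy|^p-\lambda x^{2a}$. So there is $C_1\ge0$ such that, for $f\in C_c^\infty(X,\infty)$,
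$$q[f\phi_x]-E\|f\phi_x\|^2\le\int\big(|f'|^2+(\delta x^{2a}+C_1x^{-2}-E)|f|^2\big)dx .$$

The index of the right side is at least $\nu_{C_1}-1-X\sqrt E/\pi$, as one sees by imposing a Dirichlet condition at $X$. These trial functions, their rotations, and the Dirichlet eigenfunctions of $Q_X$ live on five disjoint regions. Since $X\sqrt E\le K(1+E)^d$,
$$N(E,\lambda)\ge N_X^{\rm D}(E)+4\nu_{C_1}-C(1+E)^d .$$
Lemmas 7 and 8 now give the lower bound in (2). For $E<1$, use $N_X^{\rm D}\ge0$ in place of Lemma 8.

To prove (3), write
$$\operatorname{tr}(E-L)_+^\sigma=\sigma\int_{-\infty}^E(E-E')^{\sigma-1}N(E',\lambda)\,dE' .$$
Since $L_p(\lambda)\ge L_p(\gamma)$, Theorem B bounds both the number and the size of the negative eigenvalues, uniformly in $\lambda$. The range $E'<0$ therefore contributes $O((1+E)^\sigma)$.

On $(0,E)$, insert (2) and use $0\le\ln(1+E)-\ln(1+E')\le\ln(E/E')$. The main term is $\sigma\mathrm B(\sigma,d+1)E^\sigma\mathcal N(E,\lambda)$, and the error is $O((1+E)^{\sigma+d})$. This proves (3). ∎

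## 6. Questions not settled here

The numerics in [1] suggest that the critical operator has exactly one negative eigenvalue. Theorem B gives existence and finiteness only. Theorem A does not decide whether eigenvalues exist for $\lambda\ge e_2$. When $\lambda=e_j$, it does not exclude accumulation of eigenvalues at $0$, although Theorem B excludes accumulation from below for $j=1$.
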